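\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}

\title{An Elementary Proof of the Stability of Analytic Rank\\ under Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ye showed that extending a finite base field changes the analytic rank of a tensor by at most a constant factor. We give a short proof that uses only counting, Jensen's inequality and the trace map of a finite field. (1) Both halves of the theorem follow from one inequality for tensors with polynomial entries, and the constants can be taken to depend only on the order of the tensor. (2) The equivalence of analytic rank and geometric rank follows, without B\'ezout's theorem or the Lang--Weil estimate.
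\end{abstract}

\section{Introduction}
Let $T\in\F_q^{n_1}\otimes\cdots\otimes\F_q^{n_d}$ be a tensor. Its \emph{analytic rank} $\AR_{\F_q}(T)$, due to Gowers and Wolf \cite{GW11}, measures the number of rational solutions of a system of multilinear equations attached to $T$. Its \emph{geometric rank} $\GR_{\F_q}(T)$, due to Kopparty, Moshkovitz and Zuiddam \cite{KMZ23}, is the codimension of the variety defined by the same system. Geometric rank is unaffected by field extensions. For analytic rank, Chen and Ye \cite[Theorem~4.2]{CY25} proved \emph{stability}: there are positive constants $c(d,q)$ and $C(d,q)$ such that
\begin{equation}\label{eq:stability}
c(d,q)\AR_{\F_q}(T)\le \AR_{\F}(T)\le C(d,q)\AR_{\F_q}(T)
\end{equation}
for every $T$ of order $d$ and every finite extension $\F/\F_q$. They deduced that the two ranks agree up to a constant factor \cite[Proposition~4.4]{CY25}.

We know of three routes to \eqref{eq:stability} or its upper half.
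\begin{enumerate}[(a)]
\item The proof in \cite{CY25} estimates the rank and subrank of multiplication in $\F$, using the Riemann--Roch theorem and towers of function fields with many rational places. Moshkovitz and Zhu \cite{MZ24} refined it to remove the dependence on $q$.
\item Baily and Lampert \cite{BL24} proved $\AR\le(d-1)\GR$ over all finite fields, by combining the Lang--Weil estimate with a count of solutions in $\F_q[t]$. They bound $\GR$ in terms of $\AR$ by a B\'ezout-type estimate of Cohen and Moshkovitz \cite{CM22}, after an auxiliary extension when $q$ is small. The two bounds together imply \eqref{eq:stability}. This is the simplest earlier proof known to us.
\item Chen and Ye \cite{CY26} recently bounded partition rank linearly by analytic rank, which implies the upper half of \eqref{eq:stability}. Their argument builds on Mili\'cevi\'c's theorem on dense multilinear varieties and on the differential Schur complements of \cite{MZ26}.
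\end{enumerate}

\subsection*{Main results}
In Theorem~\ref{thm:main} we prove \eqref{eq:stability}, for all $q$ and all finite extensions, with
\[
c(d,q)=\frac1{d-1},\qquad C(d,q)=(d-1)!\left(\frac q{q-1}\right)^{d-2}\le 2^{d-2}(d-1)!.
\]
The proof is self-contained. It uses no algebraic geometry and no decomposition of $T$, and small fields need no separate treatment. In particular, it makes elementary the input that Moshkovitz and Zhu single out as non-elementary in \cite{MZ22}. In Proposition~\ref{prop:GR} we deduce the comparison with geometric rank from two textbook facts about dimension. The results of \cite{CY25} on slice rank and partition rank are not treated here.

The new step is Proposition~\ref{prop:trace}. Given a vector $x$ over $\F$, consider the polynomial curve $\tr(tx)/t$. It passes through $x$ at $t=0$. At each of the $|\F|-1$ other values of $t\in\F$, it passes through a multiple of an $\F_q$-vector. Its degree, however, is less than $|\F|/q$. Interpolation along this curve therefore bounds the rank of the contraction of $T$ with $x$ by the ranks of contractions with $\F_q$-vectors, and these are controlled by induction on $d$. Only the image points of the curve need to be rational, and not the values of the parameter. This is why the affine line can replace a tower of function fields.

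The other ingredients are borrowed. Lemma~\ref{lem:coset} is standard in this subject (cf.\ \cite{Lov19,BL24}). Lemma~\ref{lem:subspace} is Lampert's subspace argument for trilinear forms \cite[Section~2]{Lam25}, which he traces to an observation in \cite{MZ22}; it works in any order. Proposition~\ref{prop:special} consists of the two counting steps of Baily and Lampert \cite{BL24}, scaling and evaluation at zero, which we state for an arbitrary modulus and for tensors depending on $t$. Thus the lower half of \eqref{eq:stability} is essentially their argument with the geometry removed. The polynomial $\tr(tx)/t$ is the one used by Guruswami and Wootters \cite{GW17} to repair Reed--Solomon codes.

\section{Notations}
Probabilities and expectations over a finite set refer to the uniform distribution. We write $\K[t]_{<j}$ for the space of polynomials of degree less than $j$. All tensors have order at least two.\footnote{In order one, the bias is $1$ or $0$ according as $T=0$ or not, over every field, so there is nothing to prove.}

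\subsection{Ranks of tensors}
Let $T=(T_{i_1\dots i_d})$ be an $n_1\times\cdots\times n_d$ tensor with entries in a commutative ring $R$. For each commutative $R$-algebra $A$, we regard $T$ as the multilinear map
\[
A^{n_1}\times\cdots\times A^{n_{d-1}}\to A^{n_d},\qquad
T(x_1,\dots,x_{d-1})_j=\sum_{i_1,\dots,i_{d-1}}T_{i_1\dots i_{d-1}j}\,x_{1,i_1}\cdots x_{d-1,i_{d-1}}.
\]
If $A$ is finite, we put
\[
\delta_A(T)\coloneqq\Pr\left[\,T(x_1,\dots,x_{d-1})=0\,\right],\qquad x_i\in A^{n_i},
\]
so that $0<\delta_A(T)\le1$. If $A=\F$ is a finite field, the \emph{analytic rank} of $T$ over $\F$ is
\[
\AR_{\F}(T)\coloneqq-\log_{|\F|}\delta_{\F}(T).
\]
This agrees with the definition by character sums, because a nontrivial additive character of a linear form has mean $1$ if the form is zero and mean $0$ otherwise. For $d=2$ it is the rank of the matrix $T$.

For a tensor over a field $\K$, the \emph{geometric rank} $\GR_{\K}(T)$ is the codimension of the zero set of $T$ in $\overline{\K}^{\,n_1+\cdots+n_{d-1}}$.

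For $d\ge3$ and $x\in A^{n_1}$, we denote by $T_x\coloneqq T(x,\cdot,\dots,\cdot)$ the \emph{contraction} of $T$ with $x$. It is a tensor of order $d-1$ over $A$, and it depends linearly on $x$.

\subsection{Two counting lemmas}
\begin{lemma}[Cosets contain fewer zeros]\label{lem:coset}
Let $G=G_1\times\cdots\times G_k$ be a product of abelian groups, and let $\Phi$ be a map from $G$ to an abelian group that is additive in each variable. Let $H=H_1\times\cdots\times H_k$, where each $H_i$ is a finite subgroup of $G_i$. Then
\[
\Pr_{h\in H}[\Phi(a+h)=0]\le\Pr_{h\in H}[\Phi(h)=0]\qquad\text{for all }a\in G.
\]
In particular, if $G$ is finite, then $\Pr_{g\in G}[\Phi(g)=0]\le\Pr_{h\in H}[\Phi(h)=0]$.
\end{lemma}
\begin{proof}
With all arguments but the $i$-th fixed, $\Phi$ is a homomorphism $\varphi$ on $G_i$. The set $\{h_i\in H_i:\varphi(a_i+h_i)=0\}$ is empty or a coset of $H_i\cap\ker\varphi$. Hence replacing $a_i$ by $0$ does not decrease the probability, and we do this for $i=1,\dots,k$. The last assertion follows by averaging over $a$.
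\end{proof}

\begin{lemma}[A subspace of low-rank contractions]\label{lem:subspace}
Let $T$ be a tensor of order $d\ge3$ over $\F_q$ and let $\lambda\ge0$. There is a subspace $\mathsf U\subseteq\F_q^{n_1}$ such that
\[
\codim\mathsf U+\lambda\E_{u\in\mathsf U}\AR_{\F_q}(T_u)\le(1+\lambda)\AR_{\F_q}(T).
\]
\end{lemma}
\begin{proof}
Put $X=\F_q^{n_1}$ and $Y=\F_q^{n_2}\times\cdots\times\F_q^{n_{d-1}}$. Let $Z=\{(u,y)\in X\times Y:T(u,y)=0\}$, and for $y\in Y$ let $\mathsf U_y$ be the subspace $\{u\in X:T(u,y)=0\}$. Each $u$ lies in exactly $|Y|\,q^{-\AR_{\F_q}(T_u)}$ pairs of $Z$, and each $y$ lies in exactly $|X|\,q^{-\codim\mathsf U_y}$ pairs. Therefore
\[
\E_{(u,y)\in Z}q^{\AR_{\F_q}(T_u)}=\E_{(u,y)\in Z}q^{\codim\mathsf U_y}=\frac{|X||Y|}{|Z|}=q^{\AR_{\F_q}(T)}.
\]
By Jensen's inequality, $\AR_{\F_q}(T_u)$ and $\codim\mathsf U_y$ both have mean at most $\AR_{\F_q}(T)$ on $Z$. Conditioned on $y$, the vector $u$ is uniform in $\mathsf U_y$. So $\mathsf U=\mathsf U_y$ has the required property for some $y$.
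\end{proof}

\section{Analytic rank along a polynomial curve}
In this section we compare a tensor depending polynomially on $t$ with its value at $t=0$, and then apply the comparison to the trace curve.

\begin{proposition}[Specialization at zero]\label{prop:special}
Let $\K$ be a finite field, and let $S$ be a tensor of order $k+1$ whose entries are polynomials in $\K[t]$ of degree at most $e$. If $f\in\K[t]$ has degree $n>e$, then
\[
\delta_{\K[t]/(f)}(S)\le\delta_{\K}(S|_{t=0})^{(n-e)/k}.
\]
\end{proposition}
\begin{proof}
For $j\ge0$, let
\[
P_j=(\K[t]_{<j})^{n_1}\times\cdots\times(\K[t]_{<j})^{n_k},\qquad
p_j=\Pr_{y\in P_j}\left[\,S(y)=0\text{ in }\K[t]^{n_{k+1}}\right].
\]
Put $m=\lceil(n-e)/k\rceil\le n$. For $y\in P_m$, the entries of $S(y)$ have degree at most $e+k(m-1)<n$, so they are divisible by $f$ only if they vanish. Since $P_n$ is a complete set of residues modulo $f$, Lemma~\ref{lem:coset} for $P_m\subseteq P_n$ gives
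\[
\delta_{\K[t]/(f)}(S)=\Pr_{y\in P_n}[S(y)\equiv0\bmod f]\le\Pr_{y\in P_m}[S(y)\equiv0\bmod f]=p_m.
\]

Next let $j\ge1$, and write $y\in P_j$ as $a+ty'$ with $a\in P_1$ and $y'\in P_{j-1}$. If $S(y)=0$, then $a$ is a zero of $S|_{t=0}$. For each fixed $a$, Lemma~\ref{lem:coset} with $H=tP_{j-1}$ gives
\[
\Pr_{y'}[S(a+ty')=0]\le\Pr_{y'}[S(ty')=0]=p_{j-1},
\]
because $S(ty')=t^kS(y')$. Thus $p_j\le\delta_{\K}(S|_{t=0})\,p_{j-1}$. As $p_0=1$, we get $p_m\le\delta_{\K}(S|_{t=0})^m$, and $m\ge(n-e)/k$ finishes the proof.
\end{proof}

Let $\F/\F_q$ be an extension of degree $l$ and put $Q=q^l$. For a vector $x$ over $\F$, we write $x^{(q^j)}$ for its coordinatewise $q^j$-th power. Its coordinatewise trace
\[
\tr(x)\coloneqq x+x^{(q)}+\cdots+x^{(q^{l-1})}
\]
is a vector over $\F_q$.

\begin{proposition}[Contractions are controlled by their traces]\label{prop:trace}
Let $T$ be a tensor of order $d\ge3$ over $\F_q$. For every $x\in\F^{n_1}$,
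\[
\AR_{\F}(T_x)\le(d-2)\,\frac q{q-1}\,\E_{c\in\F}\AR_{\F}\left(T_{\tr(cx)}\right).
\]
\end{proposition}
\begin{proof}
Consider
\[
\gamma(t)\coloneqq x+t^{q-1}x^{(q)}+t^{q^2-1}x^{(q^2)}+\cdots+t^{q^{l-1}-1}x^{(q^{l-1})}\in\F[t]^{n_1}.
\]
Then $\gamma(0)=x$, and $\gamma(c)=c^{-1}\tr(cx)$ for every $c\in\F^\times$. The tensor $S=T_{\gamma(t)}$ has order $d-1$, and its entries have degree at most $e=Q/q-1$. Let $f=t^{Q-1}-1=\prod_{c\in\F^\times}(t-c)$, which has degree $n=Q-1$. By the Chinese remainder theorem and Proposition~\ref{prop:special},
\[
\prod_{c\in\F^\times}\delta_{\F}\left(T_{\tr(cx)}\right)
=\prod_{c\in\F^\times}\delta_{\F}(S|_{t=c})
=\delta_{\F[t]/(f)}(S)
\le\delta_{\F}(T_x)^{(Q-Q/q)/(d-2)}.
\]
The first equality holds since a nonzero scalar does not change the zeros of a tensor. Now apply $-\log_Q$ and divide by $Q$. The term $c=0$ contributes nothing to the expectation.
\end{proof}

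For $d=3$, Proposition~\ref{prop:trace} compares ranks of matrices. In that case the factor $q/(q-1)$ also arises from the method of multiplicities, which is applied to a determinant in \cite{MZ26}.

\section{Stability and the comparison with geometric rank}
We can now prove \eqref{eq:stability}. Throughout this section,
\[
\theta\coloneqq\frac q{q-1}\le2,\qquad C(d,q)\coloneqq(d-1)!\,\theta^{d-2}.
\]

\begin{theorem}[Stability of analytic rank]\label{thm:main}
Let $T$ be a tensor of order $d\ge2$ over $\F_q$. For every finite extension $\F/\F_q$,
\[
\frac1{d-1}\AR_{\F_q}(T)\le\AR_{\F}(T)\le C(d,q)\AR_{\F_q}(T).
\]
In addition, $\GR_{\F_q}(T)=\GR_{\overline{\F}_q}(T)$.
\end{theorem}
\begin{proof}
The last statement holds because both sides are the codimension of the same set. Let $Q=|\F|=q^l$.

\emph{Lower bound.} Write $\F=\F_q[t]/(f)$ with $f$ irreducible of degree $l$. Proposition~\ref{prop:special} with $S=T$ and $e=0$ gives $\delta_{\F}(T)\le\delta_{\F_q}(T)^{l/(d-1)}$. Applying $-\log_Q$ gives the bound.

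\emph{Upper bound.} We use induction on $d$. The case $d=2$ is the invariance of matrix rank under field extensions. Let $d\ge3$, put $\lambda=(d-2)\,\theta\,C(d-1,q)$, and take $\mathsf U$ from Lemma~\ref{lem:subspace}. Let $\mathsf U_{\F}\subseteq\F^{n_1}$ be the $\F$-span of $\mathsf U$.

Each $T_{\tr(cx)}$ is a tensor of order $d-1$ over $\F_q$. So Proposition~\ref{prop:trace} and the induction hypothesis give
\[
\AR_{\F}(T_x)\le\lambda\E_{c\in\F}\AR_{\F_q}\left(T_{\tr(cx)}\right)\qquad\text{for all }x\in\F^{n_1}.
\]
For $c\ne0$, the map $x\mapsto\tr(cx)$ is an additive surjection $\mathsf U_{\F}\to\mathsf U$, as one sees in a basis of $\mathsf U$. It therefore carries the uniform distribution to the uniform distribution. The term $c=0$ vanishes, so averaging over $x$ gives
\[
\E_{x\in\mathsf U_{\F}}\AR_{\F}(T_x)\le\lambda\E_{u\in\mathsf U}\AR_{\F_q}(T_u).
\]
Keeping only the terms with $x\in\mathsf U_{\F}$, and then using Jensen's inequality and the choice of $\mathsf U$, we obtain
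\[
\delta_{\F}(T)=\E_{x\in\F^{n_1}}\delta_{\F}(T_x)
\ge Q^{-\codim\mathsf U}\E_{x\in\mathsf U_{\F}}Q^{-\AR_{\F}(T_x)}
\ge Q^{-(1+\lambda)\AR_{\F_q}(T)}.
\]
Finally, $1+\lambda=1+(d-2)(d-2)!\,\theta^{d-2}\le C(d,q)$.
\end{proof}

\begin{remark}
For $T(x_1,\dots,x_{d-1})=x_1\cdots x_{d-1}$ we have $\delta_{\F}(T)=1-(1-1/|\F|)^{d-1}$. Hence $\AR_{\F_2}(T)\le2^{2-d}$, while $\AR_{\F}(T)\to1$ as $|\F|\to\infty$. No upper constant smaller than $2^{d-2}$ is therefore possible over $\F_2$. Our factor $(d-1)!$ is not optimal: the non-elementary proofs \cite{MZ24,BL24} give $\exp(O(d\log\log d))$ for the whole constant.
\end{remark}

As an application, we recover the comparison with geometric rank. This is the only place where Appendix~\ref{app} is used.

\begin{proposition}[Equivalence of analytic and geometric rank]\label{prop:GR}
For every tensor $T$ of order $d\ge2$ over $\F_q$,
\[
\frac1{d-1}\AR_{\F_q}(T)\le\GR_{\F_q}(T)\le C(d,q)\AR_{\F_q}(T).
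\]
\end{proposition}
\begin{proof}
Put $N=n_1+\cdots+n_{d-1}$ and $r=\GR_{\F_q}(T)$, so that the zero set of $T$ has dimension $s=N-r$. By Lemma~\ref{lem:points}(a) and Theorem~\ref{thm:main}, there is a constant $D$ such that
\[
r-\log_{|\F|}D\le\AR_{\F}(T)\le C(d,q)\AR_{\F_q}(T)
\]
for every finite extension $\F/\F_q$. Letting $|\F|\to\infty$ proves the second inequality.

For the first, take $\LL=\F_q(\alpha)$ from Lemma~\ref{lem:points}(b). Let $\pi$ be the minimal polynomial of $\alpha$, let $b=\deg\pi$, and let $A=\LL[\varepsilon]/(\varepsilon^n)$. Since $\pi$ is separable, $\pi(\alpha+\varepsilon)$ is $\varepsilon$ times a unit. So the homomorphism $\F_q[t]\to A$ with $t\mapsto\alpha+\varepsilon$ has kernel $(\pi^n)$, and $A\simeq\F_q[t]/(\pi^n)$ by comparing dimensions. Lemma~\ref{lem:points}(b) and Proposition~\ref{prop:special} now give
\[
q^{-b(nr+s)}=\frac{|\LL|^{s(n-1)}}{|\LL|^{nN}}\le\delta_A(T)\le\delta_{\F_q}(T)^{bn/(d-1)}.
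\]
Thus $\AR_{\F_q}(T)\le(d-1)(r+s/n)$, and we let $n\to\infty$.
\end{proof}

\appendix
\section{Points on an affine variety}\label{app}
For completeness, we include the two standard facts used in Proposition~\ref{prop:GR}.

\begin{lemma}\label{lem:points}
Let $g_1,\dots,g_h\in\F_q[x_1,\dots,x_N]$ have a nonempty zero set of dimension $s$ in $\overline{\F}_q^{\,N}$.
\begin{enumerate}[(a)]
\item There is a constant $D$ such that the $g_i$ have at most $D|\F|^s$ common zeros in $\F^N$, for every finite extension $\F/\F_q$.
\item There is a finite extension $\LL/\F_q$ such that the $g_i$ have at least $|\LL|^{s(n-1)}$ common zeros in $(\LL[\varepsilon]/(\varepsilon^n))^N$, for every $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Noether normalization \cite[Theorem~13.3]{Eis95}, the ring $R=\F_q[x]/(g_1,\dots,g_h)$ is generated by finitely many elements, say $D$, as a module over a polynomial subring $B$ in $s$ variables. There are $|\F|^s$ homomorphisms of $\F_q$-algebras $B\to\F$. Each has at most $D$ extensions to $R$, because $\dim_{\F}(R\otimes_B\F)\le D$.

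(b) Choose an irreducible component $Y$ of dimension $s$ over $\overline{\F}_q$, with its reduced structure, and a smooth point $z\in Y$. Both are defined over some finite extension $\LL$. The completed local ring of $Y$ at $z$ over $\LL$ is $\LL[[w_1,\dots,w_s]]$, where the local parameters $w_i$ may be chosen in the coordinate ring of $Y$. Sending the $w_i$ to arbitrary multiples of $\varepsilon$ yields $|\LL|^{s(n-1)}$ distinct points of $Y$ with values in $\LL[\varepsilon]/(\varepsilon^n)$. Every $g_i$ vanishes at each of them.
\end{proof}

\end{document}
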